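\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{context}[theorem]{Context}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\lh}{\ell g}
\newcommand{\pe}{\mathrm{pe}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\clD}{\mathcal{D}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title[Infinitary quantifier elimination for modules]
{Infinitary quantifier elimination for modules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

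\begin{abstract}
We consider modules, and more generally additive structures in a vocabulary
$\tau$, in the logic $\bbL_{\infty,\theta}$. Shelah's elimination theorem says
that in such a structure the formulas of quantifier depth $\alpha$ define Boolean
combinations of cosets of positive existentially definable subgroups, and that
$\beth_\alpha(|\tau|^{<\theta})$ coset representatives suffice for all of them.
We give a short self-contained proof.

As in Banerjee's recent proof, the task is to project a coset from which $\kappa$
cosets have been removed. We write down the cosets missing from the projection
directly, with one candidate for each well-ordering of a subset of $\kappa$.
Neither test sets nor a partition theorem are needed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The first order definable sets of a module are built from subgroups. By Szmielew
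\cite{Szm55} for Abelian groups and Baur \cite{Bau76} for modules, every first
order formula is equivalent, in a given module, to a Boolean combination of
positive primitive formulas. The wider setting of Abelian structures goes back to
Fisher \cite{Fis77}.

Shelah \cite[Theorem 2.4]{She12} found the parallel for $\bbL_{\infty,\theta}$.
Here parameters have to be allowed, and the content of the theorem is that their
number is bounded in terms of the vocabulary, $\theta$ and the quantifier depth,
however large the structure is. He applied it to stability, as did Carnevale and
Paolini \cite{CP26}.

In 2026 Baldwin found an error in the published proof. The revised version of
\cite{She12} offers a repaired argument and a second, shorter one. Both go by back
and forth, adjusting a witness by means of a long sequence of pairwise incongruent
tuples.\footnote{We could not follow the last step of the shorter argument (Case 2
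in the proof of $\boxtimes_4$), where the translation applied to the witness also
moves the tuple $\bar b_2$, which should stay fixed. Nothing below depends on
either argument.}
Banerjee \cite{Ban26} then gave a different proof for modules, the simplest
earlier proof known to us, and showed that the parameters cannot be omitted. He
reduces the theorem to the following.

\begin{question}\label{q}
Let $\pi$ be a homomorphism of Abelian groups and let
$X = C \setminus \bigcup_{s \in S} C_s$, where $C$ and the $C_s$ are cosets in the
domain of $\pi$, $|S| \le \kappa$, and $\kappa$ is infinite. Is
$\pi(C) \setminus \pi(X)$ a union of at most $2^\kappa$ sets $\pi(D)$, each $D$
being an intersection of $C$ with translates of some of the $C_s$?
\end{question}

His positive answer \cite[\S\S2.2--2.3]{Ban26} has four steps.
\begin{itemize}
\item A recursion of length $(2^\kappa)^+$ and the Erd\H{o}s--Rado theorem give a
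set of at most $2^\kappa$ points which tests whether cosets of $\kappa$ given
subgroups cover a group.
\item The fibres of $\pi$ in $C$ are identified with one fixed group, and the test
is applied to each of them.
\item The distributive law turns the result into a union indexed by all functions
from the test set to $S$, of which there may be $2^{2^\kappa}$.
\item A second count shows that at most $2^\kappa$ of the terms are distinct.
\end{itemize}

Here all four steps are replaced by one definition. To each sequence $\eta$ of
distinct members of $S$ we attach a set $D_\eta$ of the required form, so the bound
$2^\kappa$ holds from the start. If $g \in C$ and $\pi(g) \notin \pi(X)$, we take
a maximal $\eta$ with $g \in D_\eta$, and a computation of a few lines shows that
$\pi(D_\eta)$ misses $\pi(X)$. This is Claim \ref{main}, whose proof can be read
on its own.

In \S2 we deduce Shelah's theorem for all additive structures, with his bound. The
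induction keeps track of cosets rather than parameters, so we need not count the
positive existential formulas, nor separate successor from limit stages. Apart
from Zorn's lemma and elementary cardinal arithmetic, nothing is quoted.

What is new is the proof of Claim \ref{main}. Its statement, the use of translates
by elements of the kernel, and the reduction of the theorem to it are in
\cite{Ban26}. The definitions are from \cite{She12}. Indexing a construction by a
tree of sequences is the ramification method, familiar from proofs of the
Erd\H{o}s--Rado theorem \cite{ER56}. The saving comes from applying that method to
the cosets themselves.

\section{Preliminaries}

\begin{notation}\label{not}
1) $\theta$ is an infinite regular cardinal, and $\eps,\zeta$ are ordinals
$<\theta$. The length of a sequence $\eta$ is $\lh(\eta)$. We write ${}^\eps M$
for the set of sequences of length $\eps$ from $M$, and
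${}^{\theta>}M = \bigcup_{\eps<\theta} {}^\eps M$. Sequences are added
coordinatewise.

\mn
2) A \emph{coset} in an Abelian group is a translate of a subgroup. So a coset is
closed under $x-y+z$.

\mn
3) Boolean combinations may be infinite. If $\clC$ is a family of subsets of a set
$G$, its \emph{cells} are the non-empty sets
$\bigcap \clC' \setminus \bigcup(\clC \setminus \clC')$ with
$\clC' \subseteq \clC$, where $\bigcap \varnothing = G$. There are at most
$2^{|\clC|}$ cells, they partition $G$, and every Boolean combination of members
of $\clC$ is a union of cells.
\end{notation}

\begin{definition}\label{add}
1) A vocabulary $\tau$ is \emph{$\theta$-additive} if it contains $+,-,0$ and the
arity of each of its symbols is an ordinal $<\theta$.

\mn
2) For such $\tau$, a $\tau$-structure $M$ is \emph{additive} if:
\begin{enumerate}
\item[(a)] $(M,+,-,0)$ is an Abelian group;
\item[(b)] each $\eps$-place predicate is interpreted as a subgroup of ${}^\eps M$;
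\item[(c)] each $\eps$-place function symbol is interpreted as a function,
possibly partial, whose graph is a subgroup of ${}^{\eps+1}M$.
\end{enumerate}
An atomic formula counts as false when one of its terms is undefined.

\mn
3) The main example is a left $R$-module, with a unary function symbol for
multiplication by each element of $R$.
\end{definition}

\begin{definition}\label{logic}
1) The formulas of $\bbL_{\infty,\theta}(\tau)$ have fewer than $\theta$ free
variables, and are generated from the atomic ones by negation, conjunction of any
set of formulas, and $\exists \bar y$ with $\lh(\bar y)<\theta$. Disjunction and
$\forall \bar y$ are abbreviations. For $\psi(\bar x)$ with $\lh(\bar x)=\eps$, the
subset of ${}^\eps M$ which it defines is $\psi(M)$.

\mn
2) Atomic formulas have \emph{depth} $0$, negation preserves depth, conjunction
takes the supremum, and $\exists \bar y$ adds one. The logic
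$\bbL_{\infty,\theta,\alpha}(\tau)$ of \cite{She12} consists of the formulas of
depth $<1+\alpha$. All of these have depth $\le \alpha$.
\end{definition}

\begin{observation}\label{atomic}
Let $\tau$ be $\theta$-additive, $M$ an additive $\tau$-structure, and
$\lh(\bar x)=\eps$.

\mn
$1)$ Every atomic formula $\varphi(\bar x)$ defines a subgroup of ${}^\eps M$.

\mn
$2)$ $\theta \le |\tau|^{<\theta}$, and there are at most $|\tau|^{<\theta}$ atomic
formulas $\varphi(\bar x)$.
\end{observation}

\begin{proof}
1) By induction on terms, each term defines a homomorphism from a subgroup of
${}^\eps M$ to $M$. So a sequence of terms defines a homomorphism from a subgroup
of ${}^\eps M$ to a power of $M$, and $\varphi(M)$ is the preimage of a subgroup
under such a map.

\mn
2) The first assertion holds as $|\tau|^\mu > \mu$ for all $\mu<\theta$. Since
$\theta$ is regular, an atomic formula in $\bar x$ is a string of length $<\theta$,
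over an alphabet of size at most $|\tau|^\mu$ for a fixed $\mu<\theta$. For each of
the $\theta$ possible lengths $\gamma$ there are at most
$|\tau|^{\mu\cdot|\gamma|} \le |\tau|^{<\theta}$ strings.
\end{proof}

\section{Eliminating quantifiers}

\begin{context}
1) $\tau$ is a $\theta$-additive vocabulary and $M$ is an additive
$\tau$-structure.

\mn
2) $\kappa_\alpha = \beth_\alpha(|\tau|^{<\theta})$. That is,
$\kappa_0 = |\tau|^{<\theta}$, $\kappa_{\beta+1} = 2^{\kappa_\beta}$, and we take
suprema at limits.

\mn
3) Given $\eps$ and $\zeta$, we let $\pi : {}^{\eps+\zeta}M \to {}^\eps M$ be the
projection to the first $\eps$ coordinates.
\end{context}

\begin{definition}\label{pe}
1) By induction on $\alpha$ we define the sets $\Lambda^\pe_{\alpha,\eps}$ of
\emph{positive existential} formulas in variables $\bar x$ of length $\eps$. The
members of $\Lambda^\pe_{\alpha,\eps}$ are the atomic formulas and the formulas
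\[
(\exists \bar y) \bigwedge_{\varphi \in \Phi} \varphi(\bar x,\bar y),
\qquad \text{where } \beta<\alpha,\quad \lh(\bar y) = \zeta<\theta,\quad
\Phi \subseteq \Lambda^\pe_{\beta,\eps+\zeta}.
\]
(This is \cite[Definition 2.2]{She12} with its three cases merged. For modules
that definition starts from homogeneous linear equations, and each atomic formula
is equivalent to one of these.)

\mn
2) An \emph{$\alpha$-coset} in ${}^\eps M$ is a set $\bar a + \varphi(M)$ with
$\bar a \in {}^\eps M$ and $\varphi \in \Lambda^\pe_{\alpha,\eps}$, that is, the
set defined by $\varphi(\bar x - \bar a)$. Translates of $\alpha$-cosets are
$\alpha$-cosets.
\end{definition}

\begin{claim}\label{easy}
$1)$ Every $\varphi \in \Lambda^\pe_{\alpha,\eps}$ defines a subgroup of
${}^\eps M$.

\mn
$2)$ If $\beta<\alpha$ and $D \neq \varnothing$ is an intersection of
$\beta$-cosets in ${}^{\eps+\zeta}M$, then $\pi(D)$ is an $\alpha$-coset in
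${}^\eps M$.
\end{claim}

\begin{proof}
1) By \ref{atomic}(1) and induction, as intersections and projections of subgroups
are subgroups.

\mn
2) Take $\bar d \in D$. By part (1),
$D = \bar d + \bigcap_{\varphi \in \Phi} \varphi(M)$ for some
$\Phi \subseteq \Lambda^\pe_{\beta,\eps+\zeta}$. So $\pi(D)$ is the translate by
$\pi(\bar d)$ of the subgroup defined by $(\exists \bar y)\bigwedge \Phi$.
\end{proof}

\begin{theorem}[Shelah]\label{thm}
For each ordinal $\alpha$ there is $\bfI_\alpha \subseteq {}^{\theta>}M$ with
$|\bfI_\alpha| \le \kappa_\alpha$ and the following property. If
$\psi(\bar x) \in \bbL_{\infty,\theta}(\tau)$ has depth $\le \alpha$ (in
particular, if $\psi \in \bbL_{\infty,\theta,\alpha}(\tau)$) and
$\eps = \lh(\bar x) < \theta$, then $\psi$ is equivalent in $M$ to a Boolean
combination of formulas $\varphi(\bar x - \bar a)$ with
$\varphi \in \Lambda^\pe_{\alpha,\eps}$ and
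$\bar a \in \bfI_\alpha \cap {}^\eps M$.
\end{theorem}

\begin{proof}
By induction on $\alpha$ we find, for all $\eps<\theta$, a family
$\clC_{\alpha,\eps}$ such that
\begin{enumerate}
\item[(a)] $\clC_{\alpha,\eps}$ consists of at most $\kappa_\alpha$ many
$\alpha$-cosets in ${}^\eps M$;
\item[(b)] if $\psi(\bar x)$ has depth $\le \alpha$ and $\lh(\bar x)=\eps$, then
$\psi(M)$ is a Boolean combination of members of $\clC_{\alpha,\eps}$.
\end{enumerate}
This suffices: as $\theta \le \kappa_\alpha$, we can form $\bfI_\alpha$ by choosing
one point from each member of $\bigcup_{\eps<\theta}\clC_{\alpha,\eps}$.

Fix $\alpha$ and $\eps$. Let $\beta<\alpha$ and $\zeta<\theta$, and let $X$ be a
cell of $\clC_{\beta,\eps+\zeta}$. Then $X$ is a non-empty intersection of
$\beta$-cosets, hence a coset, with at most $\kappa_\beta$ many $\beta$-cosets
removed. So Claim \ref{main} below, together with \ref{easy}(2), gives
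\begin{enumerate}
\item[$\boxplus$] $\pi(X)$ is a Boolean combination of at most $2^{\kappa_\beta}$
many $\alpha$-cosets.
\end{enumerate}
Let $\clC_{\alpha,\eps}$ consist of these $\alpha$-cosets, for all such
$\beta,\zeta,X$, together with the subgroups of ${}^\eps M$ defined by atomic
formulas.

Clause (a) holds because, by \ref{atomic}(2) and $|\alpha| \le \kappa_\alpha$,
\[
|\clC_{\alpha,\eps}| \le \kappa_0 +
\sum_{\beta<\alpha} \theta \cdot 2^{\kappa_\beta} \cdot 2^{\kappa_\beta}
\le \kappa_\alpha .
\]
For clause (b), a formula of depth $\le \alpha$ is a Boolean combination of atomic
formulas and of formulas $(\exists \bar y)\chi(\bar x,\bar y)$ in which $\chi$ has
some depth $\beta<\alpha$. Consider one of the latter, and let
$\zeta = \lh(\bar y)$. By the induction hypothesis $\chi(M)$ is a union of cells
$X$ of $\clC_{\beta,\eps+\zeta}$. Hence $(\exists \bar y)\chi$ defines the union of
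the corresponding sets $\pi(X)$, each of which is a Boolean combination of members
of $\clC_{\alpha,\eps}$.
\end{proof}

\section{Which cosets are missing from the image?}

\begin{claim}\label{main}
Let $\pi : G \to G'$ be a homomorphism of Abelian groups and $\kappa$ an infinite
cardinal. Let $X = C \setminus \bigcup_{s \in S} C_s$, where $C$ and the $C_s$ are
cosets in $G$ and $|S| \le \kappa$. Then
\[
\pi(X) = \pi(C) \setminus \bigcup_{D \in \clD} \pi(D)
\]
for some family $\clD$ of at most $2^\kappa$ non-empty sets, each an intersection
of $C$ with translates of some of the $C_s$.
\end{claim}

\begin{proof}
Let $T$ be the set of sequences of distinct members of $S$, of any ordinal length.
Such a sequence amounts to a well-ordering $\le$ of a subset of $S$, so
$|T| \le 2^{|S \times S|} \le 2^\kappa$. For $\eta \in T$ we define
$D_\eta \subseteq C$ and $t_\eta \in G$ by induction on $\lh(\eta)$:
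\begin{enumerate}
\item[$(*)_1$] $D_\eta = C \cap \bigcap_{\xi<\lh(\eta)}
\big(C_{\eta(\xi)} + t_{\eta \restriction \xi}\big)$.
\smallskip
\item[$(*)_2$] If $\pi(D_\eta)$ meets $\pi(X)$, choose $d \in D_\eta$ and $x \in X$
with $\pi(d)=\pi(x)$, and let $t_\eta = d-x$. Otherwise let $t_\eta = 0$.
\end{enumerate}
Let $\clD$ consist of the non-empty $D_\eta$ for which $\pi(D_\eta)$ misses
$\pi(X)$. It is enough to show that every $g \in C$ with $\pi(g) \notin \pi(X)$
belongs to a member of $\clD$.

Order $T$ by end-extension. By $(*)_1$, the set $\{\eta \in T : g \in D_\eta\}$
contains the empty sequence and is closed under unions of chains. So it has a
maximal member $\eta$. Suppose that $D_\eta \notin \clD$, and let $d,x$ be the
elements chosen in $(*)_2$. The element $g - t_\eta = g-d+x$ belongs to the coset
$C$. It does not belong to $X$, as its image is $\pi(g)$. Hence
\begin{enumerate}
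\item[$(*)_3$] $g - t_\eta \in C_s$ for some $s \in S$.
\end{enumerate}
This $s$ occurs in $\eta$, since otherwise
$g \in D_\eta \cap (C_s + t_\eta) = D_{\eta^\frown\langle s\rangle}$, against
maximality. So by $(*)_1$ the elements $g$ and $d$ of $D_\eta$ lie in a single
translate of $C_s$. By $(*)_3$ that translate is $C_s + t_\eta$. Thus
$x = d - t_\eta \in C_s$, contradicting $x \in X$.
\end{proof}

This completes the proof of Theorem \ref{thm}.

\section{Concluding remarks}

\begin{example}
Using all the orderings in \ref{main} wastes little. Let $A \neq 0$ be an Abelian
group, $S=A$, $C = G = {}^A A \times A$ and $C_s = \{(f,y) : f(s)=y\}$, and let
$\pi(f,y)=f$. Then $\pi(C) \setminus \pi(X)$ is the set of surjections
$f : A \to A$.

Let $\clD$ be any family as in \ref{main}. Each $D \in \clD$ has the form
$\{(f,y) : f(s) = y + a_s \text{ for all } s \in u\}$, with $u \subseteq A$ and
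$a_s \in A$. If $\pi(D)$ contains a permutation then $u = A$, because changing one
value of a permutation destroys surjectivity. In that case $|\pi(D)| = |A|$.
Counting permutations, we get $|\clD| \ge 2^\kappa$ if $|A|=\kappa$ is infinite. If
$|A|=n$ is finite we get $|\clD| \ge (n-1)!$, while
$|T| = \sum_{k \le n} n!/k! < 3 \cdot n!$.
\end{example}

\begin{remark}
1) About $\kappa_0$ we used only that it is at least $\theta$ and that, for each
$\eps$, it bounds the number of subgroups of ${}^\eps M$ defined by atomic
formulas. For an $R$-module $|R|+\theta$ has these properties. So the same proof
gives the bound $\beth_\alpha(|R|+\theta)$ of \cite[Theorem 1.1]{Ban26}. The sets
$\bfI_\alpha$ can be made increasing, as they are there, by passing to
$\bigcup_{\beta \le \alpha}\bfI_\beta$.

\mn
2) If $S$ is finite in \ref{main}, then so are $T$ and $\clD$. By induction on
formulas, every first order definable set in a module is therefore a finite Boolean
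combination of cosets of subgroups defined by positive primitive formulas. So this
consequence of Baur's theorem does not need Neumann's lemma on finite coverings by
cosets \cite{Neu54}. We do not recover Baur's theorem itself, in which no
parameters appear. For infinitary formulas the parameters are unavoidable, by
\cite[\S2.5]{Ban26}.
\end{remark}

\end{document}
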